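\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ThetaTwo}{\ensuremath{\Theta_2^{\mathrm{p}}}}
\newcommand{\Stability}{\textup{\textsc{Stability}}}
\newcommand{\VertexStability}{\textup{\textsc{VertexStability}}}
\newcommand{\Unfrozenness}{\textup{\textsc{Unfrozenness}}}
\newcommand{\TwoWayStability}{\textup{\textsc{TwoWayStability}}}

\title{Complexity of Stability by a Single Reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Frei, Hemaspaandra, and Rothe proved that it is \ThetaTwo-complete to decide whether the chromatic number of a graph survives the deletion of any one edge, or of any one vertex. They also obtained related results for the clique number, the independence number, and the vertex cover number. We give one short proof of all these \ThetaTwo-completeness results, relying on nothing but the Cook--Levin theorem. Its core is that the disjoint union of the joins $G+K_2$ and $H+K_2$ is stable exactly if $G$ and $H$ have the same chromatic number, and likewise for the clique number. The same construction settles the case they left open: it is \ThetaTwo-complete to decide whether the chromatic number survives the addition of any one edge.
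\end{abstract}

\section{Introduction}
We first explain the question and fix the terminology. We then review the earlier proofs and describe what takes their place.

\subsection{Motivation}
Suppose that radio transmitters have to be assigned frequencies, and that an edge between two transmitters signals interference. The number of frequencies needed is the chromatic number of this graph. Can a frequency be saved by shutting down one transmitter, or by shielding one pair from each other? Can one new interference force us to buy another frequency? If the answer is no, the graph is stable under the respective change.

Frei, Hemaspaandra, and Rothe~\cite{FHR} showed that recognizing stable graphs is typically complete for \ThetaTwo. Their proofs are long and differ from one graph parameter to the next. The reason for the hardness, however, fits in a sentence: a graph with two parts is stable if the parts tie, and detecting a tie is hard. We turn this sentence into a self-contained proof.

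\subsection{Notions and Notation}

\subsubsection{Complexity Classes}
A \emph{formula} is a Boolean formula in conjunctive normal form with at least one clause, and a clause is a set of literals. The only outside result we use is the Cook--Levin theorem~\cite{Cook}: for every set $A\in\mathrm{NP}$, there is a polynomial-time map from strings to formulas that yields a satisfiable formula exactly on the members of $A$.

The class \ThetaTwo{} is polynomial time with parallel access to NP. Thus $L\in\ThetaTwo$ means that we can compute from an input $z$, in polynomial time, formulas $Q_1,\dots,Q_r$ such that
\begin{equation}\label{eq:theta}
z\in L\iff M(z,T),\qquad\text{where }T=\{j\mid Q_j\text{ is satisfiable}\}
\end{equation}
and $M$ is a fixed polynomial-time predicate. Completeness refers to polynomial-time many-one reductions.

\subsubsection{Graphs and Graph Numbers}
Graphs are finite and simple. We write $\alpha$, $\beta$, $\chi$, and $\omega$ for the independence, vertex cover, chromatic, and clique number. The complete and the edgeless graph on $k$ vertices are $K_k$ and $I_k$, and $\overline{G}$ is the complement of $G$. The disjoint union of $G$ and $H$ is $G\cup H$. Adding all edges between its two parts gives the \emph{join} $G+H$. For a vertex $v$, an edge $e$, and a nonedge $f$, the graphs $G-v$, $G-e$, and $G+f$ arise by the indicated deletion or addition. Two vertices are \emph{twins} if they are adjacent and have the same neighbors apart from each other.

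\subsubsection{Stability}
Let $\xi$ be a graph number. Following~\cite{FHR}, we call a graph $G$
\begin{itemize}
\item \emph{$\xi$-stable} if $\xi(G-e)=\xi(G)$ for every edge $e$,
\item \emph{$\xi$-vertex-stable} if $\xi(G-v)=\xi(G)$ for every vertex $v$,
\item \emph{$\xi$-unfrozen} if $\xi(G+f)=\xi(G)$ for every nonedge $f$, and
\item \emph{$\xi$-two-way stable} if it is $\xi$-stable and $\xi$-unfrozen.
\end{itemize}
The four corresponding languages are $\xi$-\Stability, $\xi$-\VertexStability, $\xi$-\Unfrozenness, and $\xi$-\TwoWayStability.

\subsection{Related Work}
Statement numbers and comments concerning~\cite{FHR} refer to its arXiv version with appendices. The proof given there for the chromatic number~\cite[Thms.~7 and~8]{FHR} first shows that a stability problem for 3CNF-formulas is coDP-complete, using a construction of Papadimitriou and Wolfe~\cite{PW}. It transfers this to graphs by modifying a reduction of Cai and Meyer~\cite{CM}, lifts the hardness to \ThetaTwo{} by a theorem of Chang and Kadin~\cite{CK}, and finally passes from vertices to edges. The vertex cover number is treated by three further reductions, two of which need special edge gadgets.

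The hardness of $\chi$-\Unfrozenness{} is obtained in~\cite[Thm.~26]{FHR} only under a hypothesis, and we know of no later solution. The proof for $\chi$-\TwoWayStability~\cite[Thm.~29]{FHR} reduces from that problem and so inherits the hypothesis. Beacham and Culberson~\cite{BC} and Kun and Reyzin~\cite{KR} prove NP-hardness results on edge addition when the number of colors is prescribed. Weishaupt and Rothe~\cite{WR} give polynomial-time algorithms for special graph classes.

The closest precursor of our reduction is due to Burjons et al.~\cite[Thm.~15]{BFHKW}. They prove the \ThetaTwo-hardness of $\beta$-vertex-criticality, which is $\omega$-vertex-stability of the complement, by padding and joining two graphs whose vertex cover numbers are to be tested for equality. We use this idea in complemented form. The stability of $G\cup G$, the use of $G+I_2$ in a disjoint union to test unfrozenness, and the passage between $\alpha$, $\beta$, and $\omega$ all appear in~\cite{FHR}.

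The hardness of comparing two optima goes back to Wagner~\cite{Wagner}; see also Spakowski and Vogel~\cite{SV}, Lukasiewicz and Malizia~\cite{LM}, and~\cite[Thm.~27]{FHR}. We prove what we need from scratch, by the standard technique of counting positive oracle answers~\cite{Hem}. Our encodings of formulas are doubled versions of Karp's reduction to Clique~\cite{Karp} and of the known reduction to list coloring of complete bipartite graphs (see Jansen and Scheffler~\cite{JS}).

\subsection{Contribution}
We prove every \ThetaTwo-completeness result in the overview table of~\cite{FHR} and fill in its open entry; see Table~\ref{tab:overview}. All lower bounds come from one graph $X$ with one distinguished edge $e$. We need no stability notion for formulas, no theory of AND and OR functions, and no edge gadgets.

Section~\ref{sec:stability} contains the proof of the main theorem, on deleting edges and vertices. Sections~\ref{sec:unfrozen} and~\ref{sec:twoway} cover edge addition with one more observation: if a vertex has a twin, then adding an edge at this vertex changes neither $\chi$ nor $\omega$.

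\begin{table}[ht]
\centering
\caption{Each reference points to a proof of \ThetaTwo-completeness. The starred entries rest on an unproved hypothesis in~\cite{FHR}. The variants that add vertices are trivial by Observation~\ref{obs:trivial}.}
\label{tab:overview}
\medskip
\begin{tabular}{lcccc}
\toprule
 & Stability & Vertex-Stability & Unfrozenness & Two-Way Stability\\
\midrule
$\chi$ & Thm.~\ref{thm:main} & Thm.~\ref{thm:main} & Thm.~\ref{thm:unfrozen}$^*$ & Thm.~\ref{thm:twoway}$^*$\\
$\omega$ & Thm.~\ref{thm:main} & Thm.~\ref{thm:main} & Thm.~\ref{thm:unfrozen} & Thm.~\ref{thm:twoway}\\
$\alpha$ & Cor.~\ref{cor:alphabeta} & Cor.~\ref{cor:alphabeta} & Cor.~\ref{cor:alphabeta} & Cor.~\ref{cor:alphabeta}\\
$\beta$ & Cor.~\ref{cor:alphabeta} & in P & Cor.~\ref{cor:alphabeta} & Cor.~\ref{cor:alphabeta}\\
\bottomrule
\end{tabular}
\end{table}

\section{Basic Observations}
The first observation is the reason why $\chi$ and $\omega$ can be handled together, and we use it without further mention. The second one disposes of the easy cases, as in~\cite{FHR}. Both are verified in Appendix~\ref{app:obs}.

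\begin{observation}\label{obs:basic}
Let $\xi\in\{\chi,\omega\}$. Passing to a subgraph never increases $\xi$, and
\[
\xi(G\cup H)=\max\{\xi(G),\xi(H)\},\qquad \xi(G+H)=\xi(G)+\xi(H).
\]
\end{observation}

\begin{observation}\label{obs:trivial}
A graph is $\beta$-vertex-stable exactly if it has no edges. Each of $\alpha$, $\beta$, $\chi$, and $\omega$ can be increased by adding a suitable vertex, except for $\beta$ on the graph $K_0$.
\end{observation}

\section{From Clique to Independent Set and Vertex Cover}
The numbers $\alpha$ and $\beta$ need no reductions of their own.

\begin{proposition}[{cf.~\cite[Prop.~5]{FHR}}]\label{pro:complement}
For every graph $G$, the following hold.
\begin{enumerate}
\item $G$ is $\beta$-stable $\iff$ $G$ is $\alpha$-stable $\iff$ $\overline{G}$ is $\omega$-unfrozen.
\item $G$ is $\beta$-unfrozen $\iff$ $G$ is $\alpha$-unfrozen $\iff$ $\overline{G}$ is $\omega$-stable.
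\item $G$ is $\alpha$-vertex-stable $\iff$ $\overline{G}$ is $\omega$-vertex-stable.
\end{enumerate}
\end{proposition}
\begin{proof}
The sum $\alpha(G)+\beta(G)$ is the number of vertices, which no edge modification affects. Moreover, $\alpha(G)=\omega(\overline{G})$. Complementation exchanges edge deletion with edge addition and commutes with vertex deletion.
\end{proof}

From here on, $\xi$ is either $\chi$ or $\omega$.

\section{Stability and Vertex-Stability for Colorability and Clique}\label{sec:stability}

\begin{theorem}\label{thm:main}
For $\xi\in\{\chi,\omega\}$, both $\xi$-\Stability{} and $\xi$-\VertexStability{} are \ThetaTwo-complete.
\end{theorem}

One algorithm gives all upper bounds in this paper. Let $F$ range over the $n$-vertex input graph and all graphs obtained from it by deleting a vertex, deleting an edge, or adding an edge. For all such $F$ and all $k\le n$, ask in parallel the NP question whether $\chi(F)\le k$ or, respectively, $\omega(F)\ge k$. The answers reveal every value $\xi(F)$.

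For the lower bounds, we fix an arbitrary language $L\in\ThetaTwo$ and express membership in $L$ as a tie.

\begin{lemma}\label{lem:tie}
From an input $z$, we can compute in polynomial time graphs $G$ and $H$ such that $\xi(G)=\xi(H)$ if $z\in L$, and $\xi(G)>\xi(H)$ if $z\notin L$.
\end{lemma}

We first derive the theorem and then prove the lemma.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Map $z$ to
\begin{equation}\label{eq:X}
X=(G+K_2)\cup(H+K_2),
\end{equation}
and let $e$ be the edge of the first $K_2$. Note that $\xi(X)=\xi(G)+2$.

If $z\in L$, both parts of $X$ attain the value $\xi(X)$. Deleting a vertex or an edge leaves one of them intact, so $X$ is $\xi$-stable and $\xi$-vertex-stable.

If $z\notin L$, then $X-e=(G+I_2)\cup(H+K_2)$ satisfies
\[
\xi(X-e)=\max\{\xi(G)+1,\ \xi(H)+2\}<\xi(G)+2=\xi(X).
\]
Deleting an endpoint of $e$ gives a subgraph of $X-e$ and thus lowers $\xi$ as well. Hence $X$ is neither $\xi$-stable nor $\xi$-vertex-stable.
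\end{proof}

To prove Lemma~\ref{lem:tie}, we produce a tie between two lists of formulas and then translate formulas into graphs.

\begin{lemma}\label{lem:count}
From an input $z$, we can compute in polynomial time formulas $\Phi_0,\dots,\Phi_r$ and $\Psi_0,\dots,\Psi_r$ with the following property. If $s$ of the $\Phi_i$ and $t$ of the $\Psi_i$ are satisfiable, then $s=t$ if $z\in L$, and $s=t+1$ if $z\notin L$.
\end{lemma}
\begin{proof}
Take $r$, $T$, and $M$ from~\eqref{eq:theta}. For $i\in\{0,\dots,r\}$, consider the statements
\begin{align*}
A_i&\colon\quad |T|\ge i,\\
B_i&\colon\quad |T|>i,\text{ or }M(z,S)\text{ holds for some }S\subseteq T\text{ with }|S|=i.
\end{align*}
Both are NP properties of $(z,i)$, because we can guess a subset of $T$ together with satisfying assignments for the formulas it indexes. Let $\Phi_i$ and $\Psi_i$ be the corresponding Cook--Levin formulas. Both statements are true for $i<|T|$, and both are false for $i>|T|$. For $i=|T|$, the statement $A_i$ is true, while $B_i$ says that $M(z,T)$ holds, that is, $z\in L$.
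\end{proof}

For Theorem~\ref{thm:main}, any translation into graphs with two known values of $\xi$ would do. Ours uses pairs of twins so that it can serve again in Section~\ref{sec:unfrozen}.

\begin{lemma}\label{lem:encode}
There is an integer $d\neq0$ such that, from a formula $\Phi$, we can compute in polynomial time a graph $F_\Phi$ and a number $k_\Phi\ge0$, written in unary, with
\[
\xi(F_\Phi)=\begin{cases}k_\Phi+d&\text{if $\Phi$ is satisfiable,}\\ k_\Phi&\text{otherwise.}\end{cases}
\]
\end{lemma}
\begin{proof}
Let $\Phi$ have $n$ variables and $m$ clauses. By a \emph{pair} we mean two new adjacent vertices.

\medskip\noindent\textbf{Chromatic number ($k_\Phi=2n+3$, $d=-1$).}
Start with a clique, the \emph{palette}, whose $2n+2$ vertices are the $2n$ literals and two symbols $p$ and $q$. Add a pair with \emph{list} $\{x,\overline{x},p\}$ for each variable $x$ and a pair with list $C\cup\{q\}$ for each clause $C$. Join each pair to all palette vertices outside its list, and join each variable pair to each clause pair. This is $F_\Phi$.

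The palette needs $2n+2$ colors, which we name after its vertices. Among these colors, a pair may use only those in its list. One more color always suffices: give $p$ and $x$ to the pair of each variable $x$, and give $q$ and the new color to every clause pair. It remains to show that $2n+2$ colors suffice exactly if $\Phi$ is satisfiable.

Given a satisfying assignment, color each variable pair with $p$ and its false literal, and each clause pair with $q$ and one of its true literals. This coloring is proper.

Conversely, in a coloring with $2n+2$ colors, every pair uses two colors from its list, and so it uses a literal. For each variable, choose a literal used by its pair and make this literal false. A literal used by a clause pair is used by no variable pair and is therefore true. Thus all clauses are satisfied.

\medskip\noindent\textbf{Clique number ($k_\Phi=2m-2$, $d=2$).}
Take a vertex for each occurrence of a literal in a clause. Connect two occurrences if they lie in different clauses and are not negations of each other. A clique has at most $m$ vertices, and one with $m$ vertices is a consistent choice of a literal from every clause. After adding a disjoint $K_{m-1}$, the clique number is therefore $m$ if $\Phi$ is satisfiable and $m-1$ otherwise. Now replace every vertex by a pair, and join the pairs that stem from adjacent vertices. This doubles the clique number and yields $F_\Phi$.
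\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tie}]
With the formulas of Lemma~\ref{lem:count}, let $a=\sum_i k_{\Phi_i}$ and $b=\sum_i k_{\Psi_i}$, and put
\[
G=F_{\Phi_0}+\dots+F_{\Phi_r}+K_b,\qquad H=F_{\Psi_0}+\dots+F_{\Psi_r}+K_a.
\]
Then $\xi(G)=a+b+ds$ and $\xi(H)=a+b+dt$. So $\xi(G)-\xi(H)$ is $0$ if $z\in L$ and $d$ otherwise. If $d<0$, exchange $G$ and $H$.
\end{proof}

This finishes the proof of Theorem~\ref{thm:main}.

\section{Unfrozenness}\label{sec:unfrozen}

\begin{theorem}\label{thm:unfrozen}
For $\xi\in\{\chi,\omega\}$, the problem $\xi$-\Unfrozenness{} is \ThetaTwo-complete.
\end{theorem}

No new construction is required, thanks to the following property of the graph we already have.

\begin{lemma}\label{lem:Xunfrozen}
For every input $z$, the graph $X$ from~\eqref{eq:X} is $\xi$-unfrozen.
\end{lemma}
\begin{proof}
Let $f=\{u,v\}$ be a nonedge of $X$. Each of the two parts of $X$ is a join of cliques and graphs of the form $F_\Phi$. Hence $f$ lies within some $F_\Phi$ or runs between the two parts.

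Suppose that $f$ lies within some $F_\Phi$. All vertices of $F_\Phi$ belong to pairs, except for the palette, which is a clique. So we may assume that $u$ belongs to a pair $\{u,u'\}$. The vertices $u$ and $u'$ are twins in $F_\Phi$, and thus also in $X$. In particular, $u'$ is distinct from $v$ and not adjacent to $v$.
\begin{itemize}
\item If an optimal coloring of $X$ gives $u$ and $v$ the same color, swap the colors of $u$ and $u'$. The coloring stays proper and now distinguishes $u$ from $v$. Hence $\chi(X+f)=\chi(X)$.
\item If a clique of $X+f$ contains $u$ and $v$, it does not contain $u'$. Replacing $v$ by $u'$ gives a clique of the same size in $X$. Hence $\omega(X+f)=\omega(X)$.
\end{itemize}

Suppose now that $f$ runs between the two parts, and note that $\xi(X)\ge2$. If an optimal coloring gives $u$ and $v$ the same color, exchange this color with another one throughout the part containing $u$. Thus $f$ does not increase $\chi$. It does not increase $\omega$ either, as it lies in no triangle.
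\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unfrozen}]
Map $z$ to $X-e$. If $z\notin L$, we have seen that $\xi(X-e)<\xi(X)$, so adding $e$ increases $\xi$. If $z\in L$, then $\xi(X-e)=\xi(X)$. Adding any edge $f$ to $X-e$ gives either $X$ or a subgraph of $X+f$. By Lemma~\ref{lem:Xunfrozen}, the value of $\xi$ then does not exceed $\xi(X)=\xi(X-e)$. Thus $X-e$ is $\xi$-unfrozen exactly if $z\in L$.
\end{proof}

\section{Two-Way Stability}\label{sec:twoway}

\begin{theorem}\label{thm:twoway}
For $\xi\in\{\chi,\omega\}$, the problem $\xi$-\TwoWayStability{} is \ThetaTwo-complete.
\end{theorem}
\begin{proof}
The graph $X$ is always $\xi$-unfrozen, and it is $\xi$-stable exactly if $z\in L$.
\end{proof}

Proposition~\ref{pro:complement} carries Theorems~\ref{thm:main}, \ref{thm:unfrozen}, and~\ref{thm:twoway} over from $\omega$ to $\alpha$ and $\beta$, which completes Table~\ref{tab:overview}.

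\begin{corollary}\label{cor:alphabeta}
For $\alpha$ and for $\beta$, the problems \Stability, \Unfrozenness, and \TwoWayStability{} are \ThetaTwo-complete, and so is $\alpha$-\VertexStability.
\end{corollary}

\appendix
\section{Proofs of the Observations}\label{app:obs}

\begin{proof}[Proof of Observation~\ref{obs:basic}]
A coloring of a graph also colors its subgraphs, and a clique of a subgraph is a clique of the graph. The two parts can share all their colors in $G\cup H$ and none in $G+H$. A clique of $G\cup H$ lies within one part, while the cliques of $G+H$ are the unions of a clique of $G$ and a clique of $H$.
\end{proof}

\begin{proof}[Proof of Observation~\ref{obs:trivial}]
Deleting a member of a minimum vertex cover lowers $\beta$, and such a vertex exists unless the graph is edgeless, in which case $\beta$ stays $0$. A new isolated vertex increases $\alpha$. A new vertex adjacent to all others increases $\chi$ and $\omega$. Unless the graph is $K_0$, it also leaves $\alpha$ unchanged and hence increases $\beta$. Finally, $\beta(K_1)=\beta(K_0)=0$.
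\end{proof}

\end{document}
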